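\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}

\title{Minimal Penalties for the Order of a Hidden Markov Model:\\ An Empirical Bayes Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how slowly a likelihood penalty can grow and still identify the number of states of a hidden Markov model. We show that the maximized log-likelihood ratio of an overfitted model is almost surely $O(\log\log n)$. The maximum is over all transition matrices, the true model need not be identifiable, and the emissions may be Gaussian, Poisson, categorical, or from a compact exponential family. A penalty proportional to $\log\log n$ is therefore strongly consistent, with no prior bound on the order. Conversely, under a mild condition on the true emissions, every penalty of smaller order is inconsistent, even in probability. Earlier results for this estimator required penalties of order at least $\log n$. The proof bounds the maximized likelihood by a finite mixture, a bound that we state in terms of the effective weights of Zhang and Gao. Its main step shows that, on typical samples, the parameter space splits into polylogarithmically many cells on which the log-likelihood is close to a polynomial of polylogarithmic degree.
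\end{abstract}

\section{Introduction}

Given a $k\times k$ transition matrix $Q$, emission densities $f_1,\dots,f_k$ in a family $\F$, and an initial state $x$, a hidden Markov model (HMM) has the density
\begin{equation}\label{eq:lik}
p_{\theta,x}(y_1^n)=\sum_{x_1=x,\,x_2,\dots,x_n}\ \prod_{t=1}^nf_{x_t}(y_t)\prod_{t=1}^{n-1}Q_{x_tx_{t+1}},\qquad \theta=(Q,f_1,\dots,f_k).
\end{equation}
This is a marginal likelihood. The Markov chain is a prior on the sequence of emission densities, and $(k,\theta,x)$ is its hyperparameter. Let $\wh p_k=\sup_{\theta,x}p_{\theta,x}$ be the maximum over all $k$-state models. The usual estimator of the number of states is
\begin{equation}\label{eq:khat}
\wh k=\argmax_{k\geq1}\left[\log\wh p_k(Y_1^n)-\alpha(k)\omega(n)\right].
\end{equation}
We break ties toward the smaller value, and set $\wh k=\infty$ if there is no maximizer. A heavy penalty misses states that have a weak effect on the data. The \emph{minimal penalty problem} asks for the slowest rate $\omega(n)$ at which (\ref{eq:khat}) can be consistent.

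The answer is $\log\log n$ for autoregressions \cite{hq}, Markov chains \cite{finesso,vh} and location mixtures \cite{gvh}. For HMMs, the growth of the likelihood ratio has been the obstacle; see \cite[Chapter 15]{cmr} and the introduction of \cite{vh}. An overfitted HMM is not identifiable. Moreover, the parameters that nearly reproduce the true law include chains that mix arbitrarily slowly.

We show that the answer for HMMs is also $\log\log n$. Let $p^*$ be the density of the true process and $k^*$ its order. We prove that
\begin{equation}\label{eq:summary}
c\,k\log\log n\ \leq\ \log\frac{\wh p_k(Y_1^n)}{p^*(Y_1^n)}\ \leq\ C\,k^6\log\log n+c_k .
\end{equation}
The upper bound holds almost surely for all large $n$, simultaneously in $k$, with constants that do not depend on the true process. The lower bound holds with probability tending to one for each $k\geq2k^*$, provided that one true emission density can be tilted within $\F$. We do not determine the sharp dependence on $k$.

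We bound the maximized likelihood by a finite mixture over a discretized parameter space, a step that resembles the prior decomposition of Zhang and Gao \cite{zg}. They write each prior in a continuous family as a mixture of fixed components, and give each component the largest weight that it receives from any hyperparameter. The maximized marginal likelihood is then dominated by one fixed mixture, at a price equal to the sum of these effective weights. An exact decomposition of (\ref{eq:lik}) has a price polynomial in $n$, which leads to penalties of order $\log n$. We require the decomposition only as an inequality, and only on typical samples. We then construct one whose price is polylogarithmic.

\paragraph{Connection to the literature.}
For finite alphabets, strongly consistent order estimators were obtained from coding inequalities by Finesso \cite{finesso}, Kieffer \cite{kieffer}, Liu and Narayan \cite{ln}, and Gassiat and Boucheron \cite{gb}. Chambaz, Garivier and Gassiat \cite{cgg} treated Gaussian and Poisson emissions. These are the closest earlier results, and their penalties are of order at least $\log n$. Gassiat and Keribin \cite{gk} showed that the likelihood ratio statistic is unbounded already for two states against one. Gassiat and van Handel \cite{gvh} proved the analogue of our order estimation theorem for independent observations, by local entropy methods.

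Other work changes the estimator or restricts the model. Leh\'ericy \cite{lehericy} uses penalized least squares, with a $\log n$ factor in the penalty and an identifiability condition. Gassiat and Rousseau \cite{gr} and Chen, Fuh and Kao \cite{cfk} prove weak consistency of Bayesian procedures whose priors keep the transition matrix away from the boundary. Yonekura, Beskos and Singh \cite{ybs} study information criteria under regularity and strong mixing conditions. None of these results gives a bound of smaller order than $\log n$ for the unrestricted likelihood ratio.

Several ideas in the proof come from elsewhere. The splitting of an inhomogeneous chain into nearly closed classes is in the spirit of Blackwell \cite{blackwell} and Sonin \cite{sonin}. The evaluation of a long product in a bounded number of rounds was suggested by Simon's factorization forests \cite{simon}. Cells are counted with Warren's theorem \cite{warren}. The lower bound uses many separated scales, as in \cite{de}, and a second moment argument familiar from adaptive testing \cite{spokoiny}.

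\paragraph{Paper organization.}
Section \ref{sec:prelim} recalls effective weights. Section \ref{sec:main} states the decomposition and derives its statistical consequences. Section \ref{sec:gen} constructs the decomposition. The remaining proofs are in Section \ref{sec:pf}.

\paragraph{Notation.}
We write $[k]=\{1,\dots,k\}$. A \emph{word} $w$ is a nonempty finite string of observations, and $\len(w)$ is its length. A \emph{subword} consists of consecutive letters, and subwords are \emph{disjoint} if their positions are. For a matrix, $\|A\|=\max_i\sum_j|A_{ij}|$; for a row vector this is the $\ell_1$ norm. A possibly rectangular matrix is \emph{stochastic} if its rows are probability vectors. The matrix of $r\times r$ minors of $A$ is $\wedge^rA$. We use the Cauchy--Binet formula $\wedge^r(AB)=(\wedge^rA)(\wedge^rB)$ and the inequality $\|u\wedge v\|\leq\|u\|\|v\|$ for exterior products, which gives $\|\wedge^rA\|\leq\|A\|^r$. The \emph{oscillation} of a function on a set is its supremum minus its infimum.

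\section{Preliminaries on Effective Weights}\label{sec:prelim}

Consider marginal densities $p_\lambda$ indexed by a hyperparameter $\lambda$. Let $\{q_Z:Z\in\mathcal Z\}$ be the densities of finitely many process laws that do not depend on $\lambda$. We say that the family has a \emph{decomposition} on a set $\T$ of samples of length $N$ if there are weights $\nu_\lambda(Z)\geq0$ with
\begin{equation}\label{eq:decomp}
p_\lambda(y_1^n)\leq\sum_{Z\in\mathcal Z}\nu_\lambda(Z)\,q_Z(y_1^n)\qquad\text{for all }\lambda,\ \ y_1^N\in\T,\ \ N/2<n\leq N.
\end{equation}
As in \cite{zg}, the \emph{effective weight} of $Z$ is $\gamma(Z)=\sup_\lambda\nu_\lambda(Z)$. The next statement combines the domination step in the proof of \cite[Theorem 4.1]{zg} with Ville's inequality.

\begin{proposition}\label{prop:weight}
Suppose (\ref{eq:decomp}) holds, and let the data have law $P^*$ and density $p^*$. For every $t>0$,
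$$P^*\left(Y_1^N\in\T,\ \max_{N/2<n\leq N}\ \sup_\lambda\log\frac{p_\lambda(Y_1^n)}{p^*(Y_1^n)}>\log\sum_Z\gamma(Z)+t\right)\leq e^{-t}.$$
\end{proposition}
\begin{proof}
Let $\bar q=\sum_Z\gamma(Z)q_Z/\sum_Z\gamma(Z)$. On $\T$ we have $\sup_\lambda p_\lambda\leq\bar q\sum_Z\gamma(Z)$. Under $P^*$, the ratio $\bar q(Y_1^n)/p^*(Y_1^n)$ is a nonnegative supermartingale with mean at most one. It ever exceeds $e^t$ with probability at most $e^{-t}$.
\end{proof}

If $\T$ is the whole sample space, then $\sum_Z\gamma(Z)$ is at least the Shtarkov sum $\int\sup_\lambda p_\lambda$ \cite{shtarkov}. This is of order $\sqrt n$ even for independent Bernoulli observations. The restriction to typical samples is therefore necessary for (\ref{eq:summary}).

\section{Likelihood Ratios and Order Estimation}\label{sec:main}

\subsection{Hidden Markov Models}

Let $\F$ be a family of probability densities on a $\sigma$-finite measure space $(\Y,\mu)$. We assume that there are a constant $a\geq1$, a measurable map $T:\Y\to\R^b$ and, for every large $N$, a measurable set $\Y_N\subset\Y$ and a finite set $\F_N\subset\F$ with the following properties.
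\begin{enumerate}[label=E\arabic*]
\item\label{E1} (Exponential form) Each $g\in\F_N$ equals $\exp(\beta_g^\top T)$ for some $\beta_g\in\R^b$. Also $\log|\F_N|\leq(\log N)^a$, and $|\log(g/g')|\leq(\log N)^a$ on $\Y_N$ for all $g,g'\in\F_N$.
\item\label{E2} (Approximation) For each $f\in\F$ there is $g\in\F_N$ with $f\leq e^{1/N}g$ on $\Y_N$. For each fixed $f\in\F$, we have $\int_{\Y\setminus\Y_N}f\,d\mu=O(N^{-2})$.
\item\label{E3} (Closedness) Every sequence in $\F$ has a subsequence that converges $\mu$-almost everywhere to an element of $\F\cup\{0\}$.
\end{enumerate}
Condition \ref{E3} is used only to exclude underestimation. Section \ref{sec:ex} verifies the conditions for the standard families.

The true law $P^*$ is that of a stationary HMM with an irreducible transition matrix and emissions in $\F$. Its \emph{order} $k^*$ is the smallest number of states in such a representation. Fix a representation $(Q^*,f_1^*,\dots,f_{k^*}^*)$, with stationary law $\pi^*$, and put $\kappa=1/\min_u\pi_u^*$. Conditioning on the hidden state at the start of $v'$ gives
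\begin{equation}\label{eq:kappa}
p^*(vv')\leq\kappa\,p^*(v)p^*(v')\qquad\text{for all words }v,v'.
\end{equation}
The matrix $Q^*$ may be singular or periodic, and the $f_u^*$ need not be distinct.

For a $k$-state parameter $\theta$, define the matrices
$$M_\theta(y)=\big(f_x(y)Q_{xx'}\big)_{x,x'\in[k]},\qquad M_\theta(y_1^n)=M_\theta(y_1)\cdots M_\theta(y_n).$$
Then $p_{\theta,x}(w)$ is the sum of row $x$ of $M_\theta(w)$, and $\wh p_k(w)=\sup_\theta\|M_\theta(w)\|$. Note that $\wh p_k$ increases with $k$ and that $\wh p_{k^*}\geq p^*$.

\subsection{The Minimal Penalty}

The following decomposition is proved in Section \ref{sec:gen}.

\begin{thm}\label{thm:decomp}
Assume \ref{E1} and \ref{E2}. There are constants $C_0=C_0(a,b)$, $c_k'=c_k'(a,b)$ and $N_0=N_0(P^*,\F)$ with the following property. For every $k\geq1$ and every power of two $N\geq N_0$, the $k$-state family $\{p_{\theta,x}\}$ has a decomposition on a set $\T\subset(\Y_N)^N$ such that
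$$P^*\big(Y_1^N\in(\Y_N)^N\setminus\T\big)\leq\frac{2^{-k}}{N},\qquad\log\sum_Z\gamma(Z)\leq C_0k^6\log\log N+c_k'.$$
\end{thm}

\begin{thm}\label{thm:upper}
Assume \ref{E1} and \ref{E2}. There are positive constants $C_1=C_1(a,b)$ and $c_k=c_k(a,b)$ such that, $P^*$-almost surely, for all large $n$,
$$\log\frac{\wh p_k(Y_1^n)}{p^*(Y_1^n)}\leq C_1k^6\log\log n+c_k\qquad\text{for all }k\geq1.$$
\end{thm}
\begin{proof}
Let $N$ run through the powers of two. By \ref{E2}, $P^*(Y_1^N\notin(\Y_N)^N)=O(1/N)$. Apply Theorem \ref{thm:decomp} and Proposition \ref{prop:weight} with $e^t=2^k(\log N)^2$. The exceptional probabilities $2^{-k}/N$ and $2^{-k}(\log N)^{-2}$ are summable over $k$ and $N$. The Borel--Cantelli lemma gives the result, since $\log\log N\leq\log\log n+1$ for $N/2<n\leq N$.
\end{proof}

The bound also applies if the initial law is taken to be stationary or the transition matrices are constrained, since this can only lower the maximized likelihood.

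For the converse we need one direction in which the true model can be perturbed.
\begin{enumerate}[label=E\arabic*,start=4]
\item\label{E4} (Tilting) There are a state $u\in[k^*]$ and a function $\varsigma$, not almost surely constant under $f_u^*$, such that the density $f^\tau=f_u^*\exp(\tau\varsigma-\psi(\tau))$ is defined and belongs to $\F$ for all $\tau$ near zero. Here $\psi(\tau)$ is the normalizing constant.
\end{enumerate}

\begin{thm}\label{thm:lower}
Assume \ref{E4}. There is $c>0$, depending on the true model, such that for every $k\geq2k^*$,
$$P^*\left(\log\frac{\wh p_k(Y_1^n)}{p^*(Y_1^n)}\geq c\,k\log\log n\right)\to1.$$
\end{thm}

Models with too few states lose a linear amount of log-likelihood. Results of this kind are standard \cite{finesso,gb}. We include a proof under our conditions in Section \ref{sec:pf}, along with that of Theorem \ref{thm:lower}.

\begin{lemma}\label{lem:under}
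Assume \ref{E1}--\ref{E3}. If $k<k^*$, then $\limsup_nn^{-1}\log(\wh p_k(Y_1^n)/p^*(Y_1^n))<0$ almost surely.
\end{lemma}

\begin{thm}\label{thm:order}
Assume \ref{E1}--\ref{E3}. Let $\alpha$ be strictly increasing and $0<\omega(n)=o(n)$.
\begin{enumerate}[label=(\roman*)]
\item If $\omega(n)\geq\log\log n$ and $\alpha(k)-\alpha(k-1)>C_1k^6+c_k$ for all $k\geq2$, then almost surely $\wh k=k^*$ for all large $n$.
\item Suppose that (\ref{eq:khat}) is restricted to $k\leq K$ for a fixed $K\geq k^*$. Then the same conclusion holds for the penalty $2C_1k^7\log\log n$. It also holds for every $\alpha$ when $\omega(n)/\log\log n\to\infty$.
\item If \ref{E4} holds and $\omega(n)=o(\log\log n)$, then the unrestricted estimator satisfies $P^*(\wh k=k^*)\to0$, whatever $\alpha$ is.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\wh p_{k^*}\geq p^*$ and $\omega(n)=o(n)$, Lemma \ref{lem:under} excludes every $k<k^*$. For $k>k^*$, Theorem \ref{thm:upper} gives $\log(\wh p_k/\wh p_{k^*})\leq C_1k^6\log\log n+c_k$. In cases (i) and (ii), this is eventually smaller than $(\alpha(k)-\alpha(k^*))\omega(n)$ for all admissible $k>k^*$.

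For (iii), choose $k\geq2k^*$ with $ck>C_1(k^*)^6+1$. By Theorems \ref{thm:upper} and \ref{thm:lower}, $\log(\wh p_k/\wh p_{k^*})\geq\log\log n$ with probability tending to one. This exceeds the difference of the two penalties.
\end{proof}

The penalty in (i) depends on $\F$ only through $a$ and $b$, so one penalty works for all true processes. Part (ii) includes the Bayesian information criterion with a bounded order. Part (iii) marks a difference from regular nested models, where any diverging penalty rules out a fixed larger model in probability.

\subsection{Some Examples}\label{sec:ex}

In each example we may take $a=3$. One coordinate of $T$ may be constant, and a common factor of the densities is absorbed in $\mu$.

\paragraph{Gaussian emissions.}
Let $\F$ consist of the normal densities with mean $m\in\R$ and standard deviation $\sigma\geq\sigma_0>0$. Without such a lower bound the likelihood is infinite. Take $\Y_N=[-\log N,\log N]$. Projecting $m$ onto $\Y_N$, and then replacing $\sigma$ by $\min(\sigma,2\log N)$, does not decrease the density on $\Y_N$. Hence a grid of mesh $N^{-2}$ in $\Y_N\times[\sigma_0,2\log N]$ satisfies \ref{E1} and \ref{E2}. The density tends to zero pointwise as $|m|+\sigma\to\infty$, which gives \ref{E3}. Condition \ref{E4} always holds, with $\varsigma(y)=y$.

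\paragraph{Poisson emissions.}
Let the mean range over $[0,\infty)$, and take $\Y_N=\{0,\dots,\lceil\log N\rceil\}$. Truncate the mean at $\lceil\log N\rceil$ and round it up to a positive multiple of $1/N$. This gives \ref{E1} and \ref{E2}, and \ref{E3} follows as above. Condition \ref{E4} holds unless all true means are zero.

\paragraph{Other exponential families.}
For all distributions on a finite alphabet, take $\Y_N=\Y$ and round $f$ to the density proportional to $\lfloor|\Y|Nf(y)\rfloor+1$. Then \ref{E1}--\ref{E3} hold, and \ref{E4} holds unless all true emissions are point masses. For an exponential family whose natural parameter lies in a compact subset of the interior of its domain, take $\Y_N=\{\|T\|\leq(\log N)^2\}$ and an $N^{-2}$-net of that subset. Then \ref{E1}--\ref{E3} hold. If the family is minimal, \ref{E4} holds when some true parameter is interior to the subset.

\section{A General Analysis of the Marginal Likelihood}\label{sec:gen}

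Fix $k$ and a power of two $N\geq N_0$. In this section and in the proofs of its lemmas, $C$, $c$ and the constants in $O(\cdot)$ depend only on $k$. Put
$$L=\lceil A_k(\log N)^a\rceil.$$
The number $A_k\geq1$ depends only on $k$ and is chosen last, so $L$ may be assumed larger than any of these constants. We take $N_0\geq\kappa$, so that $\kappa\leq N\leq e^L$.

As a word grows, the numerical rank of $M_\theta(w)$ falls from $k$ to one. Each drop has a characteristic length that depends on $\theta$. We group the parameters by these lengths, and pass from one length to the next in a single step, however far apart they are.

\subsection{Typical Samples}

Round a transition matrix $Q$ by normalizing the rows of $(\lfloor kNQ_{xx'}\rfloor+1)$. The result $Q'$ satisfies $Q\leq e^{1/N}Q'$ and $Q'_{xx'}\geq1/(2kN)$. Let $\Theta_N$ be the finite set of parameters with a rounded transition matrix and emissions in $\F_N$. Then $\log|\Theta_N|\leq C(\log N)^a$. By \ref{E2}, every $k$-state parameter $\theta$ has some $\theta'\in\Theta_N$ with
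\begin{equation}\label{eq:net}
M_\theta(w)\leq e^2M_{\theta'}(w)\quad\text{entrywise, for all }w\in(\Y_N)^n,\ n\leq N.
\end{equation}
For $\theta\in\Theta_N$ and $y\in\Y_N$, the entries of $M_\theta(y)$ have ratios at most $2kN\exp((\log N)^a)$. The entries of a product of such matrices have ratios at most the square of this number. Hence, for words with letters in $\Y_N$,
\begin{equation}\label{eq:pos}
\min_{x,x'}M_\theta(v)_{xx'}\geq e^{-L}\|M_\theta(v)\|,\qquad\|M_\theta(vv')\|\geq e^{-L}\|M_\theta(v)\|\|M_\theta(v')\|.
\end{equation}

For a nonzero $k\times k$ matrix, let $\delta_r(A)=\|\wedge^rA\|/\|A\|^r\in[0,1]$. Thus $\delta_1=1$ and $\delta_{k+1}=0$. Given $\theta\in\Theta_N$, call a word $v$
\begin{itemize}
\item \emph{$r$-degenerate} if $\delta_r(M_\theta(v))\leq e^{-3kL}$;
\item \emph{poor} if $\|M_\theta(v)\|\leq e^{-4L}p^*(v)$.
\end{itemize}
The next lemma assigns a characteristic length to any set of words.

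\begin{lemma}\label{lem:scale}
For every measurable set $\mathcal D$ of words there is $\ell\in\{1,2,4,\dots,2N\}$ such that the following holds with $P^*$-probability at least $1-2Ne^{-L}$. For all integers $j\geq1$, each subword of $Y_1^N$ of length at most $j\ell$ contains at most $2jL^2$ disjoint members of $\mathcal D$, and each subword of length at least $jL^2\ell$ contains at least $j$ disjoint members.
\end{lemma}

Let $\ell_0(\theta)$ be this length for the poor words. For $2\leq r\leq k$, let $\ell_r(\theta)$ be the length for the $r$-degenerate words. Define $\T$ as the set of $y_1^N\in(\Y_N)^N$ such that, for every $\theta\in\Theta_N$, the conclusion of Lemma \ref{lem:scale} holds for these $k$ sets of words, and
\begin{equation}\label{eq:typ}
\|M_\theta(w)\|\leq e^Lp^*(w),\qquad p^*(v)p^*(v')\leq e^Lp^*(vv')
\end{equation}
for all subwords $w$ and $vv'$. At a given position, the two inequalities fail with probability at most $ke^{-L}$ and $e^{-L}$, by Markov's inequality. A union bound gives
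\begin{equation}\label{eq:probT}
P^*\big(Y_1^N\in(\Y_N)^N\setminus\T\big)\leq4k|\Theta_N|N^3e^{-L}\leq2^{-k}/N.
\end{equation}

Let $\W$ be the set of all subwords of all elements of $\T$. Divide $\Theta_N$ into at most $L^k$ groups according to the value of $(\ell_0,\ell_2,\dots,\ell_k)$, and fix one group $S$. Put
$$n_{k+1}=1,\qquad n_r=L^3\ell_r\quad(2\leq r\leq k),\qquad n_1=N.$$
For all $\theta\in S$, $w\in\W$ and $r\in[k]$, we have
\begin{align}
\len(w)\geq n_{r+1}&\ \Longrightarrow\ \delta_{r+1}(M_\theta(w))\leq e^{-L^2},\label{eq:long}\\
\len(w)\leq n_r&\ \Longrightarrow\ w\text{ has at most }2L^5\text{ disjoint $r$-degenerate subwords}.\label{eq:short}
\end{align}
Statement (\ref{eq:short}) is trivial for $r=1$, and is otherwise Lemma \ref{lem:scale} with $j=L^3$. Statement (\ref{eq:long}) is trivial for $r=k$. Otherwise $w$ contains $L$ disjoint $(r+1)$-degenerate subwords, which can be isolated by at most $2L$ cuts. By (\ref{eq:pos}), $\delta_{r+1}$ is submultiplicative up to a factor $e^{kL}$ per cut. Hence $\delta_{r+1}(M_\theta(w))\leq e^{2kL^2-3kL^2}$.

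\subsection{A General Theorem}

Identify $\theta\in\Theta_N$ with the vector of all $\log Q_{xx'}$ and $\beta_{f_x}$, a point of $\R^d$ with $d=k^2+kb$. We say that a real function \emph{has degree $D$} on a subset of $\Theta_N$ if it is within $e^{CL-L^2}$ of a polynomial of degree at most $D$, uniformly on that subset. The constant $C$ will be enlarged a number of times that depends only on $k$. A sum of $O(N)$ functions of degree $D$ has degree $D$, because $N\leq e^L$.

We need two facts about polynomials and one about stochastic matrices.

\begin{lemma}\label{lem:part}
Let $D\geq1$ and $0<\rho\leq1$. Every finite set $S'\subset\R^d$ has a partition into at most $(2D/\rho)^{9d^2}$ cells with the following property. For every polynomial of degree at most $D$, the oscillation on each cell is at most $\rho$ times the oscillation on $S'$.
\end{lemma}

\begin{lemma}\label{lem:holo}
Let $\Phi$ be holomorphic and bounded by $C$ on $\{z\in\mathbb C^s:|z_j|<\rho_j\text{ for all }j\}$, and real at real points. Here $s$ is arbitrary and $\rho_j\geq e^{-CL}$. If each function $z_j(\theta)$ has degree $D$ and satisfies $|z_j(\theta)|\leq\rho_j/4$, then $\Phi(z(\theta))$ has degree $DL^3$.
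\end{lemma}

\begin{lemma}\label{lem:rigid}
Let $r\in[k]$ and $0\leq\epsilon\leq c$.
\begin{enumerate}[label=(\roman*)]
\item Let $R$ and $P$ be stochastic matrices of sizes $r\times k$ and $k\times k$. If $\|\wedge^r(RP)\|\geq1-\epsilon$ and $\|\wedge^{r+1}P\|\leq\epsilon$, then $\sum_x\min(R_{ix},R_{jx})\leq C\epsilon$ for all $i\neq j$.
\item An $r\times r$ stochastic matrix $G$ with $|\det G|\geq1-\epsilon$ is within $C\epsilon$ of a permutation matrix.
\end{enumerate}
\end{lemma}

To \emph{refine} a partition is to apply Lemma \ref{lem:part} to each cell, with $D=L^{9k}$ and $\rho=L^{-14}$. This operation does not involve the data, and it has the following effect.
\begin{enumerate}[label=(R)]
\item\label{R} If a function has degree $L^{9k}$ and is $O(L^6)$ on a cell, then its oscillation on each of the new subcells is at most $L^{-7}$.
\end{enumerate}

\begin{thm}\label{thm:poly}
Refine the trivial partition of $S$ a total of $2k$ times. On each resulting cell, the function $\theta\mapsto\log M_\theta(w)_{xx'}$ has degree $L^{9k}$, for all $w\in\W$ and $x,x'\in[k]$.
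\end{thm}

\begin{proof}
We prove the following for $r=k+1,k,\dots,1$: after $2(k+1-r)$ refinements, these functions have degree $L^{9(k+1-r)}$ whenever $\len(w)\leq n_r$. For $r=k+1$ this holds because $\log M_\theta(y)_{xx'}=\log Q_{xx'}+\beta_{f_x}^\top T(y)$ is linear.

Assume the claim for $r+1$, and put $D=L^{9(k-r)}$. Let $S_0\supset S_1\supset S_2$ be cells of the current partition and of its next two refinements. Fix a point $\theta_0\in S_2$, a state $x'$, and a word $w\in\W$ with $n_{r+1}<\len(w)\leq n_r$. Write $w=v_1\cdots v_m$, where $v_1,\dots,v_{m-1}$ have length $n_{r+1}$ and $v_m$ has length at most $n_{r+1}$. A superscript $0$ denotes evaluation at $\theta_0$.

\medskip\noindent\textit{Step 1: stochastic normalization.}
Let $A_t(\theta)=M_\theta(v_t)/M_\theta(v_t)_{11}$, keeping only column $x'$ when $t=m$. The logarithms of its entries have degree $D$ on $S_0$, and they lie in $[-L,L]$ by (\ref{eq:pos}). Let $z_t(\theta)$ be the array of logarithms of the entrywise ratios of $A_t(\theta)$ to $A_t^0$. By \ref{R}, its entries are at most $L^{-7}$ in absolute value on $S_1$.

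Put $h_m=1$ and $h_{t-1}=A_t^0h_t$, and define
$$P_t(\theta)=\diag(h_{t-1})^{-1}A_t(\theta)\diag(h_t).$$
Each $P_t^0$ is stochastic, and $P_t(\theta)$ is the entrywise product of $P_t^0$ and $e^{z_t(\theta)}$. Also
\begin{equation}\label{eq:factor}
M_\theta(w)_{xx'}=h_0(x)\,\big(P_1(\theta)\cdots P_m(\theta)\big)_x\prod_{t=1}^mM_\theta(v_t)_{11}.
\end{equation}
For $t<m$, the vector $h_t$ is proportional to a column of $M_{\theta_0}(v_{t+1}\cdots v_m)$, so its entries have ratios at most $e^L$. The normalization therefore changes any $\delta_j$ by a factor at most $e^{2kL}$. By (\ref{eq:pos}) and (\ref{eq:long}), for $\theta\in S_1$ and $t<m$,
\begin{equation}\label{eq:P}
\min_{i,j}P_t(\theta)_{ij}\geq e^{-3L},\qquad\|\wedge^{r+1}P_t(\theta)\|\leq e^{CL-L^2}\leq e^{-L}.
\end{equation}

Given $\theta\in S_1$ and an interval of indices in $[m-1]$, read its blocks from the left until the word read becomes $r$-degenerate for $\theta$. Set the last block aside and start again. By (\ref{eq:short}), this removes at most $2L^5$ indices and leaves at most $2L^5+1$ intervals, which we call \emph{runs}. Each run $[s,u]$ satisfies
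\begin{equation}\label{eq:run}
\delta_r\big(P_s(\theta)\cdots P_u(\theta)\big)\geq e^{-5kL}.
\end{equation}

Define $\epsilon_t=1-\|\wedge^r(P_t^0P_{t+1}^0)\|$ for $1\leq t\leq m-2$, and $\epsilon_t=1$ for $t\in\{0,m-1,m\}$. Put $\eta_t=\epsilon_{t-1}+\epsilon_t+e^{-L}$. Within a run $[s,u]$ for $\theta_0$, group consecutive factors into pairs, in each of the two possible ways. Submultiplicativity and (\ref{eq:run}) give $\sum_{s\leq t<u}\epsilon_t\leq10kL$. Summing over the runs of $[m-1]$ yields
\begin{equation}\label{eq:loss}
\sum_{t=1}^m\eta_t\leq CL^6.
\end{equation}

\medskip\noindent\textit{Step 2: reduction to $r$ classes of states.}
Fix a small constant $c_0>0$ depending on $k$. Call $t$ \emph{good} if $\epsilon_t\leq c_0$, and \emph{regular} if both $t-1$ and $t$ are good.

For good $t$, choose $r$ row indices at which $\|\wedge^r(P_t^0P_{t+1}^0)\|$ is attained. Let $R_t(\theta)$ consist of these rows of $P_t(\theta)$. Assign each state $x$ to a class $i\in[r]$ that maximizes $(R_t^0)_{ix}$. Let $E_t$ be the $k\times r$ indicator matrix of this assignment, and put $F_t(\theta)=R_t(\theta)E_t$. Lemma \ref{lem:rigid}(i), applied to $R_t^0$ and $P_{t+1}^0$, gives
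\begin{equation}\label{eq:F}
F_t^0=I+O(\epsilon_t+e^{-L}).
\end{equation}
Hence $\|F_t^{-1}\|\leq2$ and $\|\wedge^rR_t\|\geq|\det F_t|\geq1/2$ on $S_1$. If $t$ is not good, let $R_t$, $E_t$ and $F_t$ be identity matrices, of size $k$ if $t<m$ and of size one if $t=m$. For $t\in[m]$, define
$$\bar P_t=P_tE_tF_t^{-1}R_t,\qquad G_t=R_{t-1}P_tE_t,\qquad B_t=G_tF_t^{-1}.$$

If a matrix $U$ has linearly independent rows $u_1,\dots,u_r$, then the Euclidean volume formula and equivalence of norms give
\begin{equation}\label{eq:dist}
\operatorname{dist}\big(v,\operatorname{span}(u_1,\dots,u_r)\big)\leq C\,\frac{\|v\wedge u_1\wedge\dots\wedge u_r\|}{\|\wedge^rU\|}.
\end{equation}
By (\ref{eq:P}), for good $t$ every row of $P_t$ is thus within $e^{CL-L^2}$ of the row space of $R_t$. The matrix $E_tF_t^{-1}R_t$ is a bounded projection onto that space, so $\|\bar P_t-P_t\|\leq e^{CL-L^2}$. The lower bound in (\ref{eq:P}) turns this into a relative error. Therefore $\bar P_t$ has positive entries and, on $S_1$, for all $s\leq u$,
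\begin{equation}\label{eq:rel}
\left|\log\frac{(\bar P_s\cdots\bar P_u)_{ij}}{(P_s\cdots P_u)_{ij}}\right|\leq e^{CL-L^2}\quad\text{for all }i,j.
\end{equation}
Since $B_s\cdots B_u=R_{s-1}\bar P_s\cdots\bar P_{u-1}P_uE_uF_u^{-1}$ and the $P_t^0$ are stochastic, we obtain
\begin{equation}\label{eq:Bprod}
B_1\cdots B_m=\bar P_1\cdots\bar P_m,\qquad\|B_s^0\cdots B_u^0\|\leq C.
\end{equation}

Now let $t$ be regular. Take $r$th exterior powers in $R_{t-1}^0P_t^0=B_t^0R_t^0+O(e^{-L})$. The left side has norm $1-\epsilon_{t-1}$, so $|\det B_t^0|\geq1-C\eta_t$. By (\ref{eq:F}), also $|\det G_t^0|\geq1-C\eta_t$. Lemma \ref{lem:rigid}(ii) shows that $G_t^0$ is within $C\eta_t$ of a permutation matrix. Relabel the classes, in increasing order of $t$, so that all these permutations are the identity.

The entries of $F_t$ and $G_t$ are sums of nonnegative terms. On $S_1$, each therefore differs from its value at $\theta_0$ by a factor $1+O(L^{-7})$. By Cramer's rule, an off-diagonal entry of $B_t$ is $1/\det F_t$ times a signed sum of monomials in these entries, and every monomial contains an off-diagonal factor. Thus, for regular $t$, $\theta\in S_1$ and $i\neq j$,
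\begin{equation}\label{eq:B}
(B_t)_{ii}\in[3/4,4/3],\qquad|(B_t)_{ij}|\leq C\eta_t,\qquad|(B_t-B_t^0)_{ij}|\leq C\eta_tL^{-7}.
\end{equation}

\medskip\noindent\textit{Step 3: the classes have comparable weights.}
We claim that for every $\theta\in S_1$, every interval $I$ of regular indices, and all $i,j\in[r]$,
\begin{equation}\label{eq:balance}
\left|\sum_{t\in I}\log\frac{B_t(\theta)_{ii}}{B_t(\theta)_{jj}}\right|\leq CL^6.
\end{equation}
Split $I$ into runs for this $\theta$. For a run $[s,u]$, write
$$\mathbf P=\bar P_s\cdots\bar P_u,\qquad\xi_i=\prod_{t=s}^u(B_t)_{ii},\qquad H=\sum_{t=s}^u\eta_t.$$
We have $\mathbf P=(P_sE_sF_s^{-1})B_{s+1}\cdots B_uR_u$. By (\ref{eq:B}), $|\det B_t|\leq e^{C\eta_t}\prod_i(B_t)_{ii}$. Together with (\ref{eq:run}) and (\ref{eq:rel}), this gives
\begin{equation}\label{eq:detup}
e^{-6kL}\|\mathbf P\|^r\leq\|\wedge^r\mathbf P\|\leq Ce^{CH}\prod_{i=1}^r\xi_i.
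\end{equation}

Positivity gives a lower bound on $\|\mathbf P\|$. Fix $i$, and let $g_t$ be row $i$ of $R_t(\theta)$ with the entries outside class $i$ set to zero. By (\ref{eq:F}), $g_{t-1}$ is within $C\eta_t$ of row $i$ of $R_{t-1}$. Hence, by (\ref{eq:B}), $g_{t-1}\bar P_t$ is a linear combination of the rows of $R_t$, with coefficient $(B_t)_{ii}+O(\eta_t)$ on row $i$ and coefficients $O(\eta_t)$ on the other rows. For a state $x$ in class $i$, the definition of the classes gives $(R_t)_{jx}\leq2(R_t)_{ix}$ for all $j$. At the other states $g_t$ vanishes and $g_{t-1}\bar P_t$ is nonnegative. Since $c_0$ is small, it follows that
$$g_{t-1}\bar P_t\geq e^{-C\eta_t}(B_t)_{ii}\,g_t\quad\text{entrywise}.$$
Iterate this inequality and use $\|g_t\|\in[1/2,2]$. We obtain $\|\mathbf P\|\geq\frac14e^{-CH}\max_i\xi_i$. With (\ref{eq:detup}), this yields $\max_i\xi_i/\min_i\xi_i\leq e^{C(L+H)}$. There are $O(L^5)$ runs, and each of the $O(L^5)$ removed indices contributes $O(1)$ to the sum in (\ref{eq:balance}). The claim now follows from (\ref{eq:loss}).

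\medskip\noindent\textit{Step 4: expansion around $\theta_0$.}
For regular $t$, put
$$\lambda_{t,i}=\frac{(B_t)_{ii}}{(B_t^0)_{ii}},\qquad\lambda_t=\lambda_{t,1},\qquad V_t=V_{t-1}\diag\big(\lambda_{t,i}/\lambda_t\big)_{i\in[r]}.$$
For all other $t$, including $0$ and $m$, put $\lambda_t=1$ and let $V_t$ be the identity matrix of the size of $F_t$.

The entries of $B_t$, and for regular $t$ the functions $\log\lambda_{t,i}$, are holomorphic in $(z_{t-1},z_t)$ and bounded by $C$ on a polydisc of radius $c$. This is because $F_t^0$, and $B_t^0$ for regular $t$, are close to the identity. By Lemma \ref{lem:holo}, they have degree $DL^3$ on $S_1$. The same holds for the sums $\log(V_t)_{ii}$. These sums are $O(L^6)$ on $S_1$, by (\ref{eq:balance}) at $\theta$ and at $\theta_0$, and they vanish at $\theta_0$. Property \ref{R} gives
$$|\log(V_t)_{ii}|\leq L^{-7}\quad\text{on }S_2.$$
The dependence of these functions on $\theta_0$ is harmless, since one refinement serves all polynomials.

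Let $\wt B_t=\lambda_t^{-1}V_{t-1}B_tV_t^{-1}$ and $\Delta_t=\wt B_t-B_t^0$. By Lemma \ref{lem:holo}, the entries of $\Delta_t$ have degree $DL^6$ on $S_2$. Moreover,
\begin{equation}\label{eq:Delta}
\|\Delta_t\|\leq C\eta_tL^{-7}\quad\text{on }S_2.
\end{equation}
Indeed, for regular $t$ the diagonal of $\Delta_t$ is zero by construction, and (\ref{eq:B}) bounds the other entries. For the remaining $t$ we have $\|\Delta_t\|\leq CL^{-7}$ and $\eta_t>c_0$.

Regard the entries of $\Delta_1,\dots,\Delta_m$ as complex variables, those of $\Delta_t$ having modulus less than $c\eta_tL^{-6}$. Expand the product and merge consecutive factors $B_t^0$. By (\ref{eq:Bprod}) and (\ref{eq:loss}), for small $c$,
$$\Big\|\prod_{t=1}^m(B_t^0+\Delta_t)-\prod_{t=1}^mB_t^0\Big\|\leq\sum_{j\geq1}C^{j+1}\Big(\sum_t\|\Delta_t\|\Big)^j\leq\frac14.$$
By (\ref{eq:rel}), the entries of the column $\prod_tB_t^0$ are within $1/4$ of one. So the logarithm of entry $x$ of $\prod_t(B_t^0+\Delta_t)$ is holomorphic and bounded on this polydisc. Lemma \ref{lem:holo} and (\ref{eq:Delta}) show that $\log(\wt B_1\cdots\wt B_m)_x$ has degree $DL^9$ on $S_2$.

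Finally, (\ref{eq:factor}), (\ref{eq:rel}) and (\ref{eq:Bprod}) show that $\log M_\theta(w)_{xx'}$ is within $e^{CL-L^2}$ of
$$\log h_0(x)+\sum_{t=1}^m\log M_\theta(v_t)_{11}+\sum_{t=1}^m\log\lambda_t+\log(\wt B_1\cdots\wt B_m)_x.$$
Every term has degree $DL^9$ on $S_2$, which completes the induction.
\end{proof}

\subsection{Application to Effective Weights}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
The probability bound is (\ref{eq:probT}). For $\theta\in\Theta_N$, write $\Lambda_\theta(v)=\|M_\theta(v)\|/p^*(v)$. By (\ref{eq:kappa}), (\ref{eq:pos}) and (\ref{eq:typ}), we have $\Lambda_\theta\leq e^L$ on $\W$, and
$$e^{-2L}\leq\frac{\Lambda_\theta(vv')}{\Lambda_\theta(v)\Lambda_\theta(v')}\leq e^L\qquad\text{for }vv'\in\W.$$
By \ref{E1} and \ref{E2}, $\Lambda_\theta(y)\geq e^{-L}$ for single letters $y\in\W$. Fix a group $S$, and let $y_1^N\in\T$ and $N/2<n\leq N$.

Suppose first that $L^2\ell_0\leq N/2$. For each $\theta\in S$, the word $y_1^n$ then contains a poor subword. Isolating it by at most two cuts gives $\Lambda_\theta(y_1^n)\leq e^{2L}e^{2L}e^{-4L}=1$. Thus $p_{\theta,x}(y_1^n)\leq p^*(y_1^n)$ throughout $S$.

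Otherwise $N<2L^2\ell_0$, and $y_1^n$ has at most $4L^4$ disjoint poor subwords. Reading from the left, we can cut it into at most $8L^4+1$ pieces, each of which is a single letter or is not poor. Hence $|\log\Lambda_\theta(y_1^n)|\leq CL^5$. By (\ref{eq:pos}), the functions $\log(M_\theta(y_1^n)_{xx'}/p^*(y_1^n))$ are $O(L^5)$ on $S$. Refine the partition of Theorem \ref{thm:poly} once more, and choose a representative $\theta_j$ in each cell. By \ref{R}, every $\theta$ in that cell satisfies $p_{\theta,x}(y_1^n)\leq e\,p_{\theta_j,x}(y_1^n)$.

Take as components $p^*$ and all the densities $p_{\theta_j,x}$. By (\ref{eq:net}), each $k$-state density is at most $e^3$ times one component on $\T$, and the choice of component does not depend on the sample. This is a decomposition with $\gamma(Z)\leq e^3$. There are at most $L^k$ groups, and each is refined at most $2k+1$ times. Therefore
$$\sum_Z\gamma(Z)\leq e^3\left(1+kL^k\big(2L^{9k+14}\big)^{9d^2(2k+1)}\right).$$
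Since $d\leq(1+b)k^2$ and $\log L\leq a\log\log N+\log(2A_k)$, the stated bound follows.
\end{proof}

\section{Additional Proofs}\label{sec:pf}

\subsection{Proofs of Theorem \ref{thm:lower} and Lemma \ref{lem:under}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Constants in this proof depend only on the true model and on $\varsigma$. Let $j=\lfloor k/k^*\rfloor-1\geq k/(3k^*)$. Put $J=\lfloor\sqrt{\log n}\rfloor$, $B=2\lceil\log n\rceil$ and $t=b_1\log J$, where $b_1>0$ is chosen below. Consider the $J^j$ integer vectors $\mathbf i=(i_1,\dots,i_j)$ with $(l-1)J<i_l\leq lJ$, and set $m_l=B^{i_l}$. All $m_l$ are $o(n)$.

For each $\mathbf i$, define an HMM with $(j+1)k^*$ states. Its hidden state consists of the true stationary chain and an independent phase, which starts at one. Phase $l\leq j$ passes to phase $l+1$ with probability $1/m_l$ at each step, and phase $j+1$ is absorbing. In phase $l\leq j$, state $u$ emits from $f^\tau$ with $\tau=\sqrt{t/m_l}$. All other emissions are the true ones. Let $q_{\mathbf i}$ be the density of $Y_1^n$ given that each phase $l\leq j$ lasts between $m_l$ and $2m_l$ steps, and let $\mathbb Q_{\mathbf i}$ be its law. For large $n$ the conditioning event has probability at least $5^{-j}$. Hence
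\begin{equation}\label{eq:contain}
\wh p_k\geq5^{-j}q_{\mathbf i}\quad\text{for every }\mathbf i.
\end{equation}

We first show that the average $\bar q$ of the $q_{\mathbf i}$ is close to $p^*$. Fix two vectors $\mathbf i,\mathbf i'$ and admissible durations for each. Let $\tau_s$ and $\tau_s'$ be the resulting tilts at time $s$. For small nonnegative arguments, $\psi(\tau+\tau')-\psi(\tau)-\psi(\tau')\leq C\tau\tau'$. Given the true hidden chain, the product of the two likelihood ratios therefore has $P^*$-expectation at most $\exp(C\sum_s\tau_s\tau_s')$. Phase $l$ of the first model and phase $l'$ of the second share at most $2\min(m_l,m_{l'}')$ times. It follows that
$$\sum_s\tau_s\tau_s'\leq2t\,|\{l:i_l=i_l'\}|+2j^2t/\sqrt B.$$
Average over the durations and over $\mathbf i,\mathbf i'$, and integrate out the hidden chain by Jensen's inequality. With $b_1=1/(4C)$, this gives
$$\int\frac{\bar q^2}{p^*}\leq\left(1+\frac{e^{2Ct}}J\right)^j\exp\left(2Cj^2t/\sqrt B\right)\to1.$$
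Thus $\int|\bar q-p^*|\to0$.

Next we show that each $q_{\mathbf i}$ is far from $p^*$. Let $\varphi=\arctan\varsigma$. It has positive covariance with $\varsigma$ under $f_u^*$, so $\int\varphi(f^\tau-f_u^*)\,d\mu$ is at least a positive multiple of $\tau$ for small $\tau>0$. Define
$$U_{\mathbf i}=\sum_{l=1}^j\frac1{\sqrt{m_l}}\sum_{m_l/2<s\leq m_l}\big(\varphi(Y_s)-\mathbb E^*\varphi(Y_1)\big).$$
Under $\mathbb Q_{\mathbf i}$, the $l$th window lies inside phase $l$. So $U_{\mathbf i}$ has mean at least $2b_2j\sqrt t$ for a constant $b_2>0$, while its mean under $P^*$ is zero. Apply the Poisson equation of the irreducible matrix $Q^*$ in each window. Under either law, $U_{\mathbf i}$ minus its mean is then $o(1)$ plus a sum of bounded martingale differences, whose squared bounds add up to $O(j)$. By Azuma's inequality, the test $\{U_{\mathbf i}>b_2j\sqrt t\}$ has both error probabilities at most $e^{-b_3jt}$ for large $n$, where $b_3>0$. Consequently,
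$$\mathbb Q_{\mathbf i}\big(q_{\mathbf i}\leq e^{b_3jt/2}p^*\big)\leq e^{-b_3jt}+e^{-b_3jt/2}\to0.$$
By (\ref{eq:contain}), the event $\{\wh p_k\geq5^{-j}e^{b_3jt/2}p^*\}$ has probability tending to one under every $\mathbb Q_{\mathbf i}$, uniformly in $\mathbf i$. The same holds under their average, and hence under $P^*$. Since $t\sim(b_1/2)\log\log n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:under}]
Let $\theta$ have $k<k^*$ states. Almost surely, its hidden chain enters a closed irreducible class. The frequency of any cylinder event then converges to its probability under the stationary HMM on that class. This HMM differs from $P^*$, by the definition of $k^*$. Choosing one distinguishing event for each class shows that the law with densities $p_{\theta,x}$ is singular to $P^*$, for every $x$. Therefore
$$a_n(\theta):=\int\sqrt{\kappa\|M_\theta(w)\|p^*(w)}\,d\mu^n(w)\to0.$$
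Also $a_n\leq\sqrt{\kappa k}$, and $a_{n+n'}\leq a_na_{n'}$ by (\ref{eq:kappa}).

We claim that there is $\ell$ with $\min_{j\leq\ell}a_j(\theta)\leq1/2$ for all $k$-state $\theta$. Otherwise, choose a counterexample for each $\ell$, and use \ref{E3} to pass to a convergent subsequence. The variables $\sqrt{\|M_\theta\|/p^*}$ are bounded in $L^2(P^*)$, so each $a_j$ converges along it. The limit has $a_j\geq1/2$ for all $j$. Some of its emissions may be zero, but replacing them by elements of $\F$ can only increase $a_j$. This contradicts $a_j\to0$.

It follows that $\sup_\theta a_n(\theta)\leq e^{-2b_4n}$ for some $b_4>0$ and all large $n$. Markov's inequality gives
$$P^*\big(\|M_\theta(Y_1^n)\|>e^{-2b_4n}p^*(Y_1^n)\big)\leq e^{-b_4n}.$$
Let $N$ be the power of two with $N/2<n\leq N$, and take a union bound over the $e^{o(n)}$ points of $\Theta_N$. The result follows from (\ref{eq:net}), \ref{E2} and the Borel--Cantelli lemma.
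\end{proof}

\subsection{Proofs of Lemmas \ref{lem:scale}--\ref{lem:rigid}}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Let $\phi(s)$ be the probability that $Y_1^s$ contains a member of $\mathcal D$, maximized over the initial state of the true chain. Let $\ell$ be the smallest power of two that is at most $N$ and has $\phi(\ell)\geq1/e$. If there is none, put $\ell=2N$.

The first assertion is trivial if $\ell=1$. Otherwise $\phi(\ell/2)<1/e$. Read a window of length at most $\ell/2$ from the left, and restart whenever the part read contains a member of $\mathcal D$. This procedure finds the largest number of disjoint members. By the strong Markov property, that number reaches $L^2$ with probability at most $e^{-L^2}$. Suppose that this happens at none of the $N$ starting positions. A subword of length at most $j\ell$ splits into at most $2j$ such windows, and at most $2j-1$ disjoint members cross their boundaries. So it contains at most $2jL^2$ disjoint members.

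The second assertion is vacuous if $\ell=2N$. Otherwise $\phi(\ell)\geq1/e$. From any state, the true chain reaches the maximizing state in fewer than $k^*$ steps with probability bounded below. Hence a window of length $2k^*\ell$ contains a member with conditional probability at least some $c^*>0$ given the past, where $c^*$ depends only on $Q^*$. A window of length $L^2\ell$ contains no member with probability at most $(1-c^*)^{\lfloor L^2/(2k^*)\rfloor}$. This is at most $e^{-L}$ when $N_0$ is large, since $L\geq\log N_0$. A union bound over starting positions finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:part}]
The restrictions to $S'$ of polynomials of degree at most $D$ form a space of dimension $m\leq(2D)^d$. Fix a basis, and choose $\theta_1,\dots,\theta_m\in S'$ to maximize the absolute determinant of its evaluation matrix. By Cramer's rule, the associated Lagrange polynomials $g_1,\dots,g_m$ satisfy $|g_i|\leq1$ on $S'$. Every polynomial $g$ of degree at most $D$ satisfies
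$$g-g(\theta_1)=\sum_i\big(g(\theta_i)-g(\theta_1)\big)g_i\quad\text{on }S'.$$
It therefore suffices that each $g_i$ has oscillation at most $\rho/m$ on each cell. This holds if we partition $S'$ by the signs of $g_i-j\rho/m$, for $i\in[m]$ and integers $|j|\leq m/\rho$. There are at most $3(2D)^{2d}/\rho$ such polynomials.

By Warren's theorem \cite{warren}, in the form given in \cite{gj}, any $s\geq d$ real polynomials of degree at most $D$ in $d$ variables have at most $(8eDs/d)^d$ sign patterns in $\{-,0,+\}^s$. The number of cells is thus at most $(24eD(2D)^{2d}/\rho)^d\leq(2D/\rho)^{9d^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holo}]
Rescale so that all $\rho_j=1$. This multiplies the approximation errors by at most $e^{CL}$. Apply Cauchy's estimates on complex lines. On the polydisc of radius $1/2$, the homogeneous Taylor term of order $j$ is bounded by $C2^{-j}$, and $\Phi$ is $2C$-Lipschitz in the supremum norm. Neither bound depends on $s$. The polynomials that approximate the $z_j$ take values in this smaller polydisc. Substitute them into the Taylor polynomial of $\Phi$ of order $L^3$.
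\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
(i) Let $U=RP$ have rows $u_1,\dots,u_r$. For $i\neq j$, let $z$ be the entrywise minimum of $u_i$ and $u_j$. The identity
$$u_i\wedge u_j=(u_i-z)\wedge u_j+z\wedge(u_j-z)$$
gives $1-\epsilon\leq\|u_i\wedge u_j\|\leq1-\|z\|^2$. Thus $\|z\|\leq\sqrt\epsilon$, and the rows of $U$ are within $r\sqrt\epsilon$ of vectors with disjoint supports. For small $c$, it follows that $\|vU\|\geq\frac45\|v\|$ for every row vector $v$.

Let $p_x$ be row $x$ of $P$. The Cauchy--Binet formula gives $\|p_x\wedge u_1\wedge\dots\wedge u_r\|\leq\epsilon$. By (\ref{eq:dist}), $P=WU+O(\epsilon)$ for some $k\times r$ matrix $W$. The lower bound on $\|vU\|$ shows that $\|W\|\leq4/3$. Multiplying by $R$ gives $U=RWU+O(\epsilon)$, so the same bound yields $RW=I+O(\epsilon)$.

Replace $u_i$ by $p_x$ in $u_1\wedge\dots\wedge u_r$. The result has norm at most one, and it equals $W_{xi}\,u_1\wedge\dots\wedge u_r+O(\epsilon)$. Hence $W_{xi}\leq1+C\epsilon$. Since $\sum_xR_{ix}W_{xi}\geq1-C\epsilon$, Markov's inequality shows that row $i$ of $R$ has mass $O(\epsilon)$ outside $\{x:W_{xi}>3/4\}$. These $r$ sets are disjoint, because $\|W\|\leq4/3$. This proves (i).

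(ii) Draw one column index from each row of $G$, independently. The draws are distinct with probability equal to the permanent of $G$, which is at least $1-\epsilon$. Hence $G_{ix}G_{jx}\leq\epsilon$ for all $x$ and $i\neq j$. Choose $\sigma(i)$ with $G_{i\sigma(i)}\geq1/r$. Then $G_{j\sigma(i)}\leq r\epsilon$ for $j\neq i$. When $r^2\epsilon<1$, the map $\sigma$ is a permutation, and $G$ is within $2r^2\epsilon$ of its matrix.
\end{proof}

\end{document}
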